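\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\logh}{\lvert\log h\rvert}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\newcommand{\step}[2]{\begin{itemize}\item\textbf{Step~#1:} #2\end{itemize}}

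\title[SIMPLE with cyclic under-relaxation]{Logarithmic iteration counts for the SIMPLE algorithm by cyclic under-relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The SIMPLE algorithm of Patankar and Spalding (1972) is a standard predictor-corrector iteration for steady incompressible flow.
It slows down under mesh refinement, and its two under-relaxation factors are still chosen empirically.
We show that, up to a logarithm, the slowdown is caused only by keeping these factors fixed.
First, every fixed pair of factors, however it is tuned to the mesh size $h$, has a convergence factor of at least $1-Ch$, already for the Stokes problem.
Second, with an explicit periodic schedule of factors, the otherwise unchanged algorithm reduces the error by a factor $\eps$ in $\mathcal O(\logh\,\lvert\log\eps\rvert)$ iterations.
This holds for every initial guess for the Stokes and Oseen problems, and locally near linearly stable solutions of the discrete Navier--Stokes equations, without a smallness condition on the Reynolds number.
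The analysis covers the staggered MAC scheme and stable finite elements with Dirichlet boundary conditions on possibly nonconvex domains in 2D and 3D.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Segregated solvers for steady flow}
With the viscosity scaled to one, a steady incompressible flow in a domain $\Omega$ satisfies
\begin{equation}\label{eq:ns}
-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \Div u=0\qquad\text{in }\Omega,
\end{equation}
and the velocity $u$ is prescribed on $\partial\Omega$.
Many engineering codes solve the discretized system with the \emph{semi-implicit method for pressure-linked equations} (\texttt{SIMPLE})~\cite{ps1972,patankar1980}.
Each iteration predicts a velocity from the momentum equation with frozen pressure, and then corrects velocity and pressure by a Poisson solve.
The iteration is damped by a factor $\alpha_u$ in the predictor and a factor $\alpha_p$ in the pressure update.

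The number of iterations depends strongly on these factors and grows quickly as the mesh is refined.
How to choose them is a question as old as the method.
The monograph~\cite{patankar1980} leaves the choice to experience and allows it to change between iterations.
We study how the iteration count depends on $h$ when the factors are chosen well.

\subsection{State of the art}
Under-relaxation can be read as stepping in a pseudo-time~\cite{vdr1984}.
Related formal arguments give the rule $\alpha_p=1-\alpha_u$; see~\cite{rs1979,fp2002}.
This leaves $\alpha_u$ undetermined.
It has been adapted during the iteration by fuzzy control~\cite{dk2004} and by reinforcement learning~\cite{pm2021}, without a convergence analysis.
Theoretical work has mostly treated \texttt{SIMPLE} with fixed factors as a component of another solver, either as a multigrid smoother~\cite{ss1988,wittum1989} or as a Krylov preconditioner~\cite{lv2004,ehsst2008}.
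Mesh-independent rates are available for other algorithms, which use coarse grids or a different pressure update, such as the preconditioned Uzawa method~\cite{cc1988,msw2013}.
A recent splitting iteration for~\eqref{eq:ns} is studied in~\cite{ty2026}.
For single-grid \texttt{SIMPLE} with Dirichlet boundary conditions, we know of no choice of factors with a proven iteration count that grows more slowly than a power of $1/h$.

If $\alpha_p=1-\alpha_u$, one iteration is a step of the incremental pressure-correction scheme~\cite{gms2006} with a diagonal mass matrix.
For the Stokes problem, it is also a Douglas--Rachford or ADMM step~\cite{lm1979}.
The residual of ADMM is monotone~\cite{hy2015}, and this has been used to design variable step sizes~\cite{bm2020}.
Geometric parameter cycles go back to the alternating direction method~\cite{pr1955}.
Its classical logarithmic bound assumes that the two split operators commute~\cite{bv1959}; see~\cite{widlund1966} for a noncommutative case.
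In \texttt{SIMPLE}, the two operators are the viscous operator and the projection onto solenoidal fields.
Because of the wall, they do not commute.

\subsection{Novelty of the present work}
We prove an exponential gap between fixed and variable relaxation factors.

First, for the Stokes problem, the iteration matrix has spectral radius at least $1-Ch$ for all $\alpha_u\in(0,1]$ and $\alpha_p>0$ (Theorem~\ref{thm:fixed}).
Hence, fixed factors asymptotically need at least of the order of $1/h$ iterations per digit.

Second, we take $\alpha_p=1-\alpha_u$ and let $\alpha_u/(1-\alpha_u)$ run down and up a geometric sequence between $1$ and about $\delta h^{-2}$.
Its ratio $1+\delta$ does not depend on $h$.
Then $\mathcal O(\logh)$ iterations per digit suffice (Theorem~\ref{thm:main}).
No coarse grid, Krylov acceleration, or additional solve is used.

The proof rests on a change of unknown which turns the error recursion into a diagonal recursion, perturbed by a commutator and by convection.
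The commutator acts only on the difference of two consecutive errors, which is small when the factors vary slowly.
Any positive amount of extra Sobolev regularity for the Stokes problem is enough to absorb it.
The convective terms are controlled in a weak norm by the stability of the steady state.

\subsection{Outline}
Section~\ref{sec:notation} fixes the notation and states two known results.
Section~\ref{sec:problem} describes the discrete problem and verifies our assumptions for standard discretizations.
Section~\ref{sec:fixed} recalls \texttt{SIMPLE} and proves the lower bound.
Section~\ref{sec:cyclic} introduces the schedule and proves the upper bound.

\subsection{General notation and auxiliary results}\label{sec:notation}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded, connected Lipschitz polytope.
We write $(\cdot,\cdot)$ for the $L^2$-scalar product and $L^2_0$ for the functions with mean zero.
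Scalar and vector-valued spaces share their symbols, and $1$ also denotes the identity operator.
The constants hidden in $\lesssim$ and $\simeq$ depend neither on $h\in(0,1)$ nor on the relaxation factors.
We use two facts.
\begin{itemize}
\item[(F1)] The Bogovski\u{\i} operator $\BB\colon L^2_0\to H^1_0$ is linear and bounded.
It satisfies $\Div\BB q=q$ and $\norm{\BB q}_{L^2}\lesssim\sup_{\phi\in H^1}(q,\phi)/\norm{\phi}_{H^1}$; see~\cite{ghh2006}.
\item[(F2)] There is $\sigma\in(0,1/2)$ such that the solution $(U,\psi)\in H^1_0\times L^2_0$ of $-\Delta U+\nabla\psi=\ell$, $\Div U=0$ satisfies $\norm{U}_{H^{1+\sigma}}+\norm{\psi}_{H^\sigma}\lesssim\norm{\ell}_{H^{\sigma-1}}$; see~\cite{dm2004,mw2012}.
\end{itemize}
We fix such a $\sigma$ and set $\theta:=\sigma/2$.

\section{Problem formulation}\label{sec:problem}

\subsection{Discrete Navier--Stokes equations}
Let $X\subset L^2(\Omega)^d$ and $M\subset L^2_0(\Omega)$ be finite-dimensional spaces for velocity and pressure.
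We identify discrete functions with their coefficient vectors.
A discrete divergence $\Div_h\colon X\to M$ defines the matrix $\sB$ by $q^\top\sB x=-(\Div_hx,q)$.
We fix a solution $(u,p)\in X\times M$ of
\begin{equation}\label{eq:discrete}
\sL u+\sN(u)u+\sB^\top p=\mathsf f(u),\qquad \sB u=\mathsf g .
\end{equation}
The viscous matrix $\sL$ is symmetric and positive definite.
The convection matrix $\sN(a)$ is skew-symmetric for all $a\in X$.
The maps $\sN$ and $\mathsf f$ are affine, with linear parts $\sN'$ and $\mathsf f'$, which allows for inhomogeneous boundary values.
The Oseen problem is the case $\sN'=0$, $\mathsf f'=0$.
For the Stokes problem, also $\sN=0$.

The diagonal $\sD$ of the momentum matrix $\sL+\sN(a)$ is that of $\sL$.
On $X$, we define
\begin{equation*}
\ip{x}{y}:=h^2y^\top\sD x,\qquad A:=h^{-2}\sD^{-1}\sL,\qquad \ip{x}{y}_1:=\ip{Ax}{y}=y^\top\sL x .
\end{equation*}
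The induced norms $\norm{\cdot}$ and $\norm{\cdot}_1$ are a lumped $L^2$-norm and the discrete $H^1$-norm.
The dual norm of the latter is $\norm{x}_{-1}:=\norm{A^{-1}x}_1$.

With $V:=\ker\sB$ and $W:=\operatorname{ran}(\sD^{-1}\sB^\top)$, we use the two decompositions
\begin{equation*}
X=V\oplus W=V\oplus A^{-1}W .
\end{equation*}
The first is orthogonal for $\ip{\cdot}{\cdot}$, with projections $P$ onto $V$ and $Q:=1-P$.
The second is orthogonal for $\ip{\cdot}{\cdot}_1$, with projections $R$ onto $V$ and $Z:=1-R$.
We often use that
\begin{equation*}
PAR=PA,\qquad QZ=Q,\qquad ZQ=Z .
\end{equation*}

\subsection{Discretization}
Let $\pi_X$ and $\pi_M$ be the $L^2$-orthogonal projections onto $X$ and $M$.
We assume that there are linear maps $I\colon H^1_0\to X$ and $J\colon X\to H^1_0$ such that the following holds for all $x\in X$, $U\in H^1_0$, and $\phi\in H^1$.
\begin{itemize}
\item[(D1)] $\norm{x}\simeq\norm{x}_{L^2}$, \ $\norm{x}_1\lesssim h^{-1}\norm{x}$, \ and $\dim M\gtrsim h^{-d}$.
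\item[(D2)] $\norm{IU}_1+h^{-1}\norm{IU-U}_{L^2}\lesssim\norm{U}_{H^1}$ \ and \ $\norm{Jx}_{H^1}+h^{-1}\norm{Jx-x}_{L^2}\lesssim\norm{x}_1$.
\item[(D3)] $\Div_hIU=\pi_M\Div U$, \ $\norm{\Div_hx}_{L^2}\lesssim\norm{x}_1$, \ and\\
$\lvert(\Div_hx,\phi)+(x,\nabla\phi)\rvert\lesssim h\norm{x}_1\norm{\phi}_{H^1}$.
\item[(D4)] $\lvert\ip{IU}{x}_1-(\nabla U,\nabla Jx)\rvert\lesssim h^\sigma\norm{U}_{H^{1+\sigma}}\norm{x}_1$ \ if $U\in H^{1+\sigma}$.
\end{itemize}
In particular, (D1) and (D2) give $\norm{x}\lesssim\norm{x}_1$.

\begin{lemma}
The assumptions {\rm(D1)--(D4)} hold for
\begin{itemize}
\item[\rm(a)] conforming finite elements with their nodal basis on quasi-uniform meshes, if they have a Fortin projection $I$ with the bounds in {\rm(D2)}, e.g., the MINI element~\cite{bbf2013};
\item[\rm(b)] the MAC scheme~\cite{hw1965} on a uniform grid, if $\Omega$ is a union of grid cells.
\end{itemize}
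\end{lemma}

\begin{proof}
In case (a), take $J=1$ and $\Div_h=\pi_M\Div$.
Then (D1) follows by scaling, and (D3) from the Fortin property and the first-order approximation property of $M$.
An $H^1$-stable projection is quasi-optimal, which gives (D4).

In case (b), $M$ consists of cellwise constants.
There is one velocity value $x_F$ for each interior face $F$, and we set $x_F=0$ on all other faces of the infinite grid.
If $F$ is normal to the $i$-th axis, the $i$-th component of $x$ equals $x_F$ on the cube of side $h$ centered at $F$.
With the forward difference quotients $\partial_j^h$,
\begin{equation}\label{eq:mac}
\ip{x}{y}_1=\sum_{j=1}^d(\partial_j^hx,\partial_j^hy)_{L^2(\R^d)}+h^{d-2}\sum_Fm_Fx_Fy_F .
\end{equation}
The weights $0\le m_F\le2d$ come from the reflected ghost values and vanish unless $F$ touches $\partial\Omega$.
This gives (D1).

Extend $U$ by zero, and let $(IU)_F$ be the mean of its normal component over $F$.
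Local trace and Poincar\'e inequalities give $\norm{IU-U}_{L^2(\R^d)}\lesssim h\norm{\nabla U}_{L^2(\R^d)}$, and hence $\norm{\partial_j^hIU}_{L^2(\R^d)}\lesssim\norm{\nabla U}_{L^2(\R^d)}$.
Both bounds hold for all $U\in H^1(\R^d)$.
Let $S_h$ denote a boundary strip of width $\mathcal O(h)$.
Every face in $S_h$ lies within distance $\mathcal O(h)$ of an exterior cell.
Therefore,
\begin{equation}\label{eq:strip}
h^{d-2}\sum_Fm_F(IU)_F^2\lesssim\norm{\nabla U}_{L^2(S_h)}^2\qquad\text{and}\qquad\norm{x}_{L^2(S_h)}\lesssim h\norm{x}_1 .
\end{equation}
Let $Jx$ be the moving average of $x$ over centered cubes of side $h$, multiplied by $\min\{1,\operatorname{dist}(\cdot,\R^d\setminus\Omega)/h\}$.
The derivatives of the moving average are averages of $\partial_j^hx$.
With~\eqref{eq:strip}, this proves (D2).

The identity in (D3) is the divergence theorem, and the first bound is immediate.
The Raviart--Thomas field with face values $x_F$ has divergence $\Div_hx$, has zero normal trace, and is within $Ch\norm{x}_1$ of $x$ in $L^2$.
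Integration by parts gives the second bound.

For (D4), let $x^{(j)}$ be the forward average of $x$ over a segment of length $h$ in direction $j$.
Then $\partial_jx^{(j)}=\partial_j^hx$ and $\norm{x^{(j)}-Jx}_{L^2(\R^d)}\lesssim h\norm{x}_1$.
For $U\in H^2(\R^d)$, with scalar products over $\R^d$,
\begin{equation*}
(\partial_j^hIU,\partial_j^hx)-(\partial_jU,\partial_jJx)=(I\partial_j^hU-\partial_jU,\partial_j^hx)-(\partial_j^2U,x^{(j)}-Jx).
\end{equation*}
This is bounded by $Ch\norm{U}_{H^2}\norm{x}_1$.
The left-hand side is also bounded by $C\norm{U}_{H^1}\norm{x}_1$, and thus by $Ch^\sigma\norm{U}_{H^{1+\sigma}(\R^d)}\norm{x}_1$ by interpolation.
Since $\sigma<1/2$, extension by zero is bounded on $H^1_0\cap H^{1+\sigma}$, and Hardy's inequality gives $\norm{\nabla U}_{L^2(S_h)}\lesssim h^\sigma\norm{U}_{H^{1+\sigma}}$.
By~\eqref{eq:strip}, the last sum in~\eqref{eq:mac} obeys the same bound.
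\end{proof}

\subsection{The steady state}
We define the linearized convection operators and the quadratic remainder by
\begin{equation*}
\KK_1:=h^{-2}\sD^{-1}\sN(u),\quad
\KK_2x:=h^{-2}\sD^{-1}(\sN'(x)u-\mathsf f'x),\quad
\NN(x):=h^{-2}\sD^{-1}\sN'(x).
\end{equation*}
With $\KK:=\KK_1+\KK_2$, the linearized Navier--Stokes operator is $\LL:=P(A+\KK)|_V$.
We assume that there is $K\ge1$, independent of $h$, such that
\begin{itemize}
\item[(N1)] $\norm{\KK_ix}\le K\norm{x}_1$ and $\norm{\KK_ix}_{-1}\le K\norm{x}$ for all $x\in X$ and $i=1,2$;
\item[(N2)] $\norm{\exp(-t\LL)}\le K\exp(-t/K)$ for all $t\ge0$.
\end{itemize}
From now on, hidden constants may depend on $K$.
They do not depend on
\begin{equation*}
\Lambda:=\sup\{\norm{\NN(Px)y}_{-1}\colon\norm{x}_1=\norm{y}_1=1\}.
\end{equation*}

\begin{remark}\label{rem:assumptions}
{\rm(i)} Let $y^\top\sN(a)x=\frac12((a\cdot\nabla)x,y)-\frac12((a\cdot\nabla)y,x)$.
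By integration by parts, H\"older's inequality, and $H^1\subset L^6$, {\rm(N1)} holds if $u$ is bounded in $L^\infty\cap W^{1,3}$.
The discrete Sobolev inequality for the maximum norm gives $\Lambda\lesssim(1+\logh)^{1/2}$ for $d=2$ and $\Lambda\lesssim h^{-1/2}$ for $d=3$.
If $\norm{Px}_{L^3}\lesssim\norm{x}_1$, then $\Lambda\lesssim1$.
The skew-symmetric MAC convection has the same form, with difference quotients and local averages of $a$, and the same estimates apply.\\
{\rm(ii)} Assumption {\rm(N2)} says that $u$ is linearly stable for the evolution with mass matrix $h^2\sD$.
For the MAC scheme, this is a multiple of the usual mass matrix except at the wall.
The assumption is automatic if $\ip{\KK_2v}{v}\ge-c\norm{v}_1^2$ on $V$ with a fixed $c<1$.
This includes the Stokes and Oseen problems and the usual small-data regime.
In general, $K$ may be large.
\end{remark}

\section{SIMPLE with fixed relaxation factors}\label{sec:fixed}

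\subsection{Algebraic formulation}
We recall the method of~\cite{ps1972,patankar1980} for the system~\eqref{eq:discrete}.

\begin{algorithm}[\texttt{SIMPLE}]\label{alg:simple}
\textbf{Input:} $\tilde u^0\in X$, $p^0\in M$.\\
\textbf{Preprocessing:} Set $u^0:=\tilde u^0-\sD^{-1}\sB^\top(\sB\sD^{-1}\sB^\top)^{-1}(\sB\tilde u^0-\mathsf g)$.\\
\textbf{Loop:} For $n=1,2,\dots$, with factors $\alpha_u=\alpha_{u,n}\in(0,1]$ and $\alpha_p=\alpha_{p,n}>0$:
\begin{itemize}
\item[\rm(i)] Solve the under-relaxed momentum equation
\begin{equation*}
\Big(\sL+\sN(u^{n-1})+\frac{1-\alpha_u}{\alpha_u}\sD\Big)\tilde u^n=\mathsf f(u^{n-1})-\sB^\top p^{n-1}+\frac{1-\alpha_u}{\alpha_u}\sD u^{n-1}.
\end{equation*}
\item[\rm(ii)] Solve the pressure-correction equation $\alpha_u\sB\sD^{-1}\sB^\top q^n=\sB\tilde u^n-\mathsf g$.
\item[\rm(iii)] Set $u^n:=\tilde u^n-\alpha_u\sD^{-1}\sB^\top q^n$ and $p^n:=p^{n-1}+\alpha_pq^n$.
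\end{itemize}
\textbf{Output:} Iterates $(\tilde u^n,u^n,p^n)$.
\end{algorithm}

We introduce the errors
\begin{equation*}
w_n:=\tilde u^n-u,\qquad e_n:=u^n-u,\qquad\lambda_n:=h^{-2}\sD^{-1}\sB^\top(p^n-p)\in W
\end{equation*}
and the scaled parameters $\omega_n:=(1-\alpha_{u,n})/(\alpha_{u,n}h^2)$ and $\nu_n:=\alpha_{p,n}/(\alpha_{u,n}h^2)$.

\begin{lemma}\label{lem:recursion}
Algorithm~\ref{alg:simple} is well-posed for all inputs and factors.
We have $\dim W=\dim M$, $\norm{\lambda_n}_{-1}\simeq\norm{p^n-p}_{L^2}$, and $e_0=Pw_0$.
For $n\ge1$,
\begin{subequations}\label{eq:rec}
\begin{gather}
\omega_n(w_n-e_{n-1})+Aw_n+\lambda_{n-1}+g_n=0,\qquad g_n:=\KK_1w_n+\KK_2e_{n-1}+b_n,\label{eq:rec:a}\\
e_n=Pw_n,\qquad\lambda_n=\lambda_{n-1}+\nu_nQw_n,\label{eq:rec:b}
\end{gather}
\end{subequations}
where $b_n=\NN(e_{n-1})w_n$.
\end{lemma}

\begin{proof}
For $q\in M$, the field $x=I\BB q$ satisfies $\Div_hx=q$ and $\norm{x}_1\lesssim\norm{q}_{L^2}$.
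With (D3), this gives the norm equivalence.
In particular, $\sB^\top$ is injective, so $\dim W=\dim M$ and step~(ii) is uniquely solvable.
The matrix in step~(i) has a positive definite symmetric part.
Subtracting~\eqref{eq:discrete} from step~(i) gives~\eqref{eq:rec:a}.
The vector $\alpha_u\sD^{-1}\sB^\top q^n$ lies in $W$ and has the same image under $\sB$ as $w_n$.
Hence, it equals $Qw_n$, which proves~\eqref{eq:rec:b}.
The same argument gives $e_0=Pw_0$.
\end{proof}

\subsection{A lower bound for all fixed factors}
For the Stokes problem with fixed factors, the map $(e_{n-1},\lambda_{n-1})\mapsto(e_n,\lambda_n)$ is a fixed linear operator on $V\times W$.

\begin{theorem}\label{thm:fixed}
There are $C,h_0>0$ such that, for all $h\le h_0$, $\alpha_u\in(0,1]$, and $\alpha_p>0$, this operator has spectral radius at least $1-Ch$.
\end{theorem}

\begin{proof}
We may assume that the spectral radius is less than one.
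We locate an eigenvalue near $1$ by an inertia count.
Throughout, $h$ is sufficiently small.

\step{1}{Three consequences of (D1)--(D3).}
First, let $v:=IU\in V$ for a fixed solenoidal $U\in C_c^\infty(\Omega)^d\setminus\{0\}$.
Then $\norm{v}_1\lesssim1\lesssim\norm{v}$.
With (D1), we find $C_1$ such that
\begin{equation}\label{eq:C1}
2\norm{v}_1^2<C_1\norm{v}^2\qquad\text{and}\qquad2\norm{y}_1^2<C_1h^{-2}\norm{y}^2\quad\text{for all }y\in X\setminus\{0\}.
\end{equation}

Second, let $x:=I\nabla\phi$ for a fixed $\phi\in C_c^\infty(\Omega)\setminus\{0\}$.
By (D3) and (D1), we have $\lvert(Px,\nabla\phi)\rvert\lesssim h\norm{Px}_1\lesssim h+\norm{Qx}$.
Since $(x,\nabla\phi)=\norm{\nabla\phi}_{L^2}^2+\mathcal O(h)$, it follows that $\norm{x}_1\lesssim1\lesssim\norm{Qx}$.

Third, there is $c_1>0$ such that $A$ has fewer than $\dim W$ eigenvalues below $c_1h^{-2}$.
Indeed, let $y$ lie in the span of the corresponding eigenvectors.
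For small $c_1$, (D2) gives $\norm{y}\lesssim\norm{Jy}_{L^2}$ and $\norm{Jy}_{H^1}^2\lesssim c_1h^{-2}\norm{Jy}_{L^2}^2$.
By the min-max principle for the Dirichlet Laplacian on a cube containing $\Omega$, the span has dimension at most $Cc_1^{d/2}h^{-d}$.
On the other hand, $\dim W\gtrsim h^{-d}$.

\step{2}{A self-adjoint eigenvalue problem.}
For $\mu\in\R\setminus\{0,1\}$, define
\begin{equation*}
H(\mu):=A-\frac{\omega(1-\mu)}{\mu}P-\Big(\frac{\nu}{1-\mu}-\omega\Big)Q .
\end{equation*}
If $H(\mu)w=0$ with $w\ne0$, then $(Pw/\mu,\,\nu Qw/(\mu-1))$ is an eigenvector of the iteration with eigenvalue $\mu$, by~\eqref{eq:rec}.
Hence, $H(\mu)$ is nonsingular for $\mu\le-1$.
It tends to $A+\omega$ as $\mu\to-\infty$, so $H(-1)=A+2\omega P+(\omega-\nu/2)Q$ is positive definite.
Testing with $x$ from Step~1 gives a constant $C_2$ with
\begin{equation}\label{eq:C2}
\nu\le C_2(1+\omega).
\end{equation}
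For $\mu<1$ close to $1$, the form of $H(\mu)$ is positive definite on $V$ and negative definite on $W$.
It then has exactly $\dim W$ negative eigenvalues.
Thus, it suffices to find $0<t\lesssim h$ for which $H(1-t)$ has a different number of negative eigenvalues, since $H$ is then singular somewhere in $[1-t,1)$.

\step{3}{Choice of $t$.}
Let $C_3:=2C_1\sqrt{C_2}$.
If $\nu\le C_3/h$, take $t:=\nu/(\omega+c_1h^{-2})\le C_3h/c_1$.
Then $\nu/t-\omega=c_1h^{-2}$ and $\omega t/(1-t)\le2\nu\le c_1h^{-2}$.
Hence, $H(1-t)\ge A-c_1h^{-2}$ has fewer than $\dim W$ negative eigenvalues.

If $\nu>C_3/h$, then~\eqref{eq:C2} gives $\omega\ge\nu/(2C_2)$, and we take $t:=C_1/\omega\lesssim h$.
Then
\begin{equation*}
\frac{\omega t}{1-t}\ge C_1\qquad\text{and}\qquad\frac\nu t-\omega=\omega\Big(\frac{\nu}{C_1}-1\Big)\ge\frac{\nu^2}{4C_1C_2}\ge C_1h^{-2}.
\end{equation*}
By~\eqref{eq:C1}, the form of $H(1-t)$ is negative definite on $\operatorname{span}\{v\}\oplus W$.
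Hence, it has more than $\dim W$ negative eigenvalues.
\end{proof}

\begin{remark}
If the factors do not depend on $h$, then $\nu$ is proportional to $h^{-2}$.
The second case of Step~3 then gives the lower bound $1-Ch^2$, where $C$ depends on the factors.
\end{remark}

\section{SIMPLE with cyclic relaxation factors}\label{sec:cyclic}

\subsection{The schedule}
The schedule has a single parameter $\delta$.

\begin{algorithm}[cyclic \texttt{SIMPLE}]\label{alg:cyclic}
\textbf{Input:} $\tilde u^0\in X$, $p^0\in M$, and $\delta$ with $6h^2\le\delta\le1/2$.\\
\textbf{Preprocessing:} Let $N$ be the largest integer with $h^2(1+\delta)^N\le\delta$.
Define the $2N$-periodic sequence $(\tau_n)_{n\ge1}$ by
\begin{equation*}
\tau_n:=h^2(1+\delta)^{\lvert n-1-N\rvert}\qquad\text{for }n=1,\dots,2N .
\end{equation*}
\textbf{Loop:} Run Algorithm~\ref{alg:simple} with
\begin{equation*}
\alpha_{u,n}:=\frac{\tau_n}{h^2+\tau_n}\qquad\text{and}\qquad\alpha_{p,n}:=1-\alpha_{u,n}.
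\end{equation*}
\textbf{Output:} Iterates $(\tilde u^n,u^n,p^n)$.
\end{algorithm}

For these factors, $\omega_n=\nu_n=1/\tau_n$.
For $j\ge0$, the $j$-th \emph{cycle} runs from $m:=1+2jN$ to $m':=m+2N$.
The pseudo-time step $\tau_n$ is maximal at both ends and equals $h^2$ at $m_*:=m+N$.
We note that
\begin{equation}\label{eq:schedule}
N\ge\frac1\delta,\qquad\frac\delta2\le\tau_m=\tau_{m'}\le\delta,\qquad\frac16\le\sum_{n=m+1}^{m'}\tau_n\le3 .
\end{equation}
Indeed, $(N+1)\delta>\log6>3/2$.
The last $\lfloor1/\delta\rfloor+1$ terms of the sum are each at least $\delta/6$, and the sum is at most $2\tau_m(1+\delta)/\delta$.
Hidden constants remain independent of $\delta$.

\subsection{Regularity of the discrete Stokes pressure}
The term $QAv$ with $v\in V$ is a discrete pressure gradient, which would vanish if $A$ and $Q$ commuted.
The next lemma replaces commutativity.
The combination of a Fortin operator with the two bounds in (F1) is taken from~\cite{msw2013}.

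\begin{lemma}\label{lem:pressure}
For all $v\in V$ and $x\in X$, it holds that
\begin{align}
\lvert\ip{Av}{Qx}\rvert&\lesssim\norm{PAv}\norm{Qx}+\big(\norm{PAv}\norm{Qx}\big)^\sigma\big(\norm{v}_1\norm{x}_1\big)^{1-\sigma},\label{eq:pressure}\\
\norm{Zx}&\lesssim\norm{Qx}^\sigma\norm{x}_1^{1-\sigma}.\label{eq:Z}
\end{align}
\end{lemma}

\begin{proof}
We abbreviate $\Xi:=\norm{PAv}^\sigma\norm{v}_1^{1-\sigma}$.

\step{1}{A lifting of the divergence.}
Let $T:=I\BB\Div_h$.
Then $\Div_hT=\Div_h$ and $T=TQ$.
In particular, $1-T$ is a projection onto $V$, and $QT=Q$.
By (D3) and (D1), we have $\lvert(\Div_hx,\phi)\rvert\lesssim\norm{x}\norm{\phi}_{H^1}$.
Hence, (F1) and (D2) give $\norm{Tx}\lesssim\norm{x}+h\norm{x}_1\lesssim\norm{x}$.
Applying this to $Qx$, we get the first of the bounds
\begin{equation}\label{eq:T}
\norm{Tx}\lesssim\norm{Qx}\qquad\text{and}\qquad\norm{Tx}_1\lesssim\norm{x}_1 .
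\end{equation}
The second follows directly from (D2), (F1), and (D3).

\step{2}{Comparison with a continuous Stokes solution.}
For $\phi\in H^1_0$, we have $\norm{\pi_X\phi}_1\lesssim\norm{I\phi}_1+h^{-1}\norm{\phi-I\phi}_{L^2}\lesssim\norm{\phi}_{H^1}$.
Define
\begin{equation*}
\ell(\phi):=\ip{v}{(1-T)\pi_X\phi}_1=\ip{PAv}{(1-T)\pi_X\phi}\qquad\text{for }\phi\in L^2 .
\end{equation*}
By~\eqref{eq:T}, we have $\norm{\ell}_{L^2}\lesssim\norm{PAv}$ and $\norm{\ell}_{H^{-1}}\lesssim\norm{v}_1$, and hence $\norm{\ell}_{H^{\sigma-1}}\lesssim\Xi$.
Likewise, $\lvert\ell(y)\rvert\lesssim\Xi\norm{y}^\sigma\norm{y}_1^{1-\sigma}$ for $y\in X$.
Let $(U,\psi)$ be the solution from (F2).
Then $IU\in V$.
For $y\in V$, we have $\ell(y)=\ip{v}{y}_1$, and therefore
\begin{equation*}
\ip{v-IU}{y}_1=\ell\big(\pi_X(y-Jy)\big)-(\psi,\Div Jy)+\big[(\nabla U,\nabla Jy)-\ip{IU}{y}_1\big].
\end{equation*}
Each of the three terms is bounded by $Ch^\sigma\Xi\norm{y}_1$.
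For the first, this follows from (D1) and (D2), and for the third from (D4).
For the second, the functional $\phi\mapsto(\phi,\Div Jy)$ has norm at most $C\norm{y}_1$ on $L^2$.
By (D2), (D3), and $\Div_hy=0$, it has norm at most $Ch\norm{y}_1$ on $H^1$, and we interpolate.
The choice $y=v-IU$ gives $\norm{v-IU}_1\lesssim h^\sigma\Xi$.

\step{3}{Conclusion.}
Let $y\in X$.
By Step~2 and (D4), $\ip{v}{y}_1$ differs from $(\nabla U,\nabla Jy)$ by at most $Ch^\sigma\Xi\norm{y}_1$.
The functional $\Psi\mapsto(\Psi,\nabla Jy)$ has norm at most $C\norm{y}_1$ on $L^2$, and at most $C\norm{Jy}_{L^2}\lesssim\norm{y}$ on $H^1$.
Interpolation and $h\norm{y}_1\lesssim\norm{y}$ yield
\begin{equation*}
\lvert\ip{v}{y}_1\rvert\lesssim\Xi\,\norm{y}^\sigma\norm{y}_1^{1-\sigma}.
\end{equation*}
Since $\ip{Av}{Qx}=\ip{Av}{QTx}=\ip{v}{Tx}_1-\ip{PAv}{Tx}$, estimate~\eqref{eq:pressure} follows from~\eqref{eq:T}.

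Finally, choose $v\in V$ with $PAv=PZx$, so that $\norm{v}_1\lesssim\norm{PZx}$.
Then $0=\ip{Av}{Zx}=\norm{PZx}^2+\ip{Av}{Qx}$.
Together with~\eqref{eq:pressure} and $\norm{QZx}=\norm{Qx}\lesssim\norm{x}_1$, this proves~\eqref{eq:Z}.
\end{proof}

\subsection{A diagonal recursion}
We define
\begin{equation*}
G_n:=\tau_nPA+\tau_n^{-1}A^{-1}Q\qquad\text{and}\qquad\lvert y\rvert_n^2:=\ip{G_ny}{y}_1=\tau_n\norm{PAy}^2+\tau_n^{-1}\norm{Qy}^2 .
\end{equation*}
The operators $PA$ and $A^{-1}Q$ are self-adjoint and positive semidefinite for $\ip{\cdot}{\cdot}_1$.
Their ranges are the orthogonal complements $V$ and $A^{-1}W$.
Hence, all $G_n$, as well as $R$ and $Z$, are diagonal in one $\ip{\cdot}{\cdot}_1$-orthonormal basis.
The $i$-th eigenvalue $\gamma_{i,n}$ of $G_n$ is $\mu_i\tau_n$ on $V$ and $\mu_i/\tau_n$ on $A^{-1}W$, with $\mu_i>0$.
We say that $f\in X$ is \emph{$(n,\zeta)$-bounded} if
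\begin{equation*}
\lvert\ip{f}{y}_1\rvert\le\zeta\big(\lvert y\rvert_n+\lvert y\rvert_n^\sigma\norm{y}_1^{1-\sigma}\big)\qquad\text{for all }y\in X .
\end{equation*}

\begin{lemma}\label{lem:model}
Let $0<l-k\le2N$.
Suppose that $y_n-y_{n-1}+G_ny_n=f_n+\psi_n$ for $k<n\le l$, where $f_n$ is $(n,\zeta_n)$-bounded.
Then
\begin{equation*}
\max_{k\le n\le l}\norm{y_n}_1^2+\sum_{n=k+1}^l\lvert y_n\rvert_n^2\lesssim\norm{y_k}_1^2+\delta^{\theta-1}\sum_{n=k+1}^l\zeta_n^2+\sum_{n=k+1}^l\norm{\psi_n}_1\norm{y_n}_1 .
\end{equation*}
\end{lemma}

\begin{proof}
An index $i$ denotes a coefficient in the common eigenbasis.
Fix $n$.
Split $y\in X$ into the part $y^+$ with $\gamma_{i,n}\ge1$ and the parts $y^{(r)}$ with $2^{-r-1}\le\gamma_{i,n}<2^{-r}$, $r\ge0$.
By the Cauchy--Schwarz inequality,
\begin{equation*}
\lvert\ip{f_n}{y}_1\rvert\le2\zeta_n\Big(\lvert y^+\rvert_n+\sum_{r\ge0}2^{-r\theta}\norm{y^{(r)}}_1\Big)\lesssim\zeta_n\Big(\sum_i(\gamma_{i,n}+\gamma_{i,n}^\theta)y_i^2\Big)^{1/2}.
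\end{equation*}
By duality, $f_{i,n}=(\gamma_{i,n}+\gamma_{i,n}^\theta)^{1/2}\xi_{i,n}$ with $\sum_i\xi_{i,n}^2\lesssim\zeta_n^2$.

We now fix $i$ and omit it from the notation.
Multiplying the recursion by $2y_n$ gives
\begin{equation}\label{eq:scalar}
y_n^2-y_{n-1}^2+2\gamma_ny_n^2\le2\lvert f_ny_n\rvert+2\lvert\psi_ny_n\rvert .
\end{equation}
If $\gamma_n\ge\delta$, then $\gamma_n+\gamma_n^\theta\le2\delta^{\theta-1}\gamma_n$, and hence $2\lvert f_ny_n\rvert\le\gamma_ny_n^2+2\delta^{\theta-1}\xi_n^2$.
The values $\gamma_{k+1},\dots,\gamma_l$ belong to a geometric sequence with ratio $1+\delta$, and each occurs at most twice.
Therefore,
\begin{equation*}
\sum_{\gamma_n<\delta}\gamma_n^\theta\le\frac{2\delta^\theta}{1-(1+\delta)^{-\theta}}\lesssim\delta^{\theta-1}
\qquad\text{and}\qquad
2\sum_{\gamma_n<\delta}\lvert f_ny_n\rvert\le\frac14\max_ny_n^2+C\delta^{\theta-1}\sum_n\xi_n^2 .
\end{equation*}
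We sum~\eqref{eq:scalar} once up to an index where $y_n^2$ is maximal and once up to $l$.
Adding the two results and absorbing the maximum, we get
\begin{equation*}
\max_ny_n^2+\sum_n\gamma_ny_n^2\lesssim y_k^2+\delta^{\theta-1}\sum_n\xi_n^2+\sum_n\lvert\psi_ny_n\rvert .
\end{equation*}
Summation over $i$ concludes the proof.
\end{proof}

\subsection{Reformulation of the error recursion}
In this subsection and the next, $(w_n,e_n,\lambda_n)$ solves~\eqref{eq:rec} with $\omega_n=\nu_n=1/\tau_n$, $e_0=Pw_0$, $\lambda_0\in W$, and an \emph{arbitrary} sequence $(b_n)$ in $X$.
This linear recursion is uniquely solvable, because $\KK_1$ is skew-adjoint.

With $a_n:=(e_n-e_{n-1})/\tau_n\in V$, the equations~\eqref{eq:rec} give
\begin{equation}\label{eq:implicit}
a_n+Aw_n+\lambda_n+g_n=0\qquad\text{for }n\ge1 .
\end{equation}
Our new unknown is $x_n:=w_n+RA^{-1}g_n$.
It satisfies
\begin{equation}\label{eq:x}
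PAx_n=-a_n,\qquad Qx_n=Qw_n,\qquad z_n:=Zx_n=Zw_n .
\end{equation}
We call $\rho_n:=\lvert x_n\rvert_n=\tau_n^{-1/2}\norm{w_n-e_{n-1}}$ the residual.
By (N1), the remainder $r_n:=g_n-\KK w_n=\KK_2(e_{n-1}-w_n)+b_n$ satisfies
\begin{equation}\label{eq:r}
\norm{r_n}_{-1}\le K\tau_n^{1/2}\rho_n+\norm{b_n}_{-1}.
\end{equation}
For $n\ge2$, we define the increments $d_n:=w_n-w_{n-1}$ and $s_n:=g_n-g_{n-1}$, and we set
\begin{equation*}
\eta_n^2:=\lvert x_n-x_{n-1}\rvert_n^2+\norm{d_n}_1^2+\norm{s_n}_{-1}^2 .
\end{equation*}
Estimate~\eqref{eq:residual} below is a perturbed form of the residual monotonicity in~\cite{hy2015,bm2020}.

\begin{lemma}\label{lem:structure}
For $n\ge2$, it holds that
\begin{align}
\norm{s_n}_{-1}&\lesssim\tau_n^{1/2}(\rho_n+\rho_{n-1})+\norm{b_n}_{-1}+\norm{b_{n-1}}_{-1},\label{eq:s}\\
\rho_n^2+\eta_n^2&\le(1+\delta)\rho_{n-1}^2+2\norm{s_n}_{-1}^2,\label{eq:residual}\\
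x_n-x_{n-1}+G_nx_n&=f_n+(R-Z)A^{-1}s_n,\label{eq:diagonal}
\end{align}
where $f_n$ is $(n,C\eta_n)$-bounded.
\end{lemma}

\begin{proof}
We have $s_n=\KK d_n+r_n-r_{n-1}$ and
\begin{equation*}
\norm{d_n}\le\norm{w_n-e_{n-1}}+\norm{Qw_{n-1}}\lesssim\tau_n^{1/2}(\rho_n+\rho_{n-1}).
\end{equation*}
Thus, \eqref{eq:s} follows from (N1) and~\eqref{eq:r}.

The difference of two consecutive equations~\eqref{eq:implicit} reads
\begin{equation}\label{eq:difference}
a_n-a_{n-1}+Ad_n+\tau_n^{-1}Qw_n+s_n=0 .
\end{equation}
Let $\hat d:=x_n-x_{n-1}$.
We test~\eqref{eq:difference} with $2d_n$.
Since $Pd_n=\tau_na_n$, the identities~\eqref{eq:x} give
\begin{equation*}
\lvert x_n\rvert_n^2-\lvert x_{n-1}\rvert_n^2+\lvert\hat d\rvert_n^2+2\norm{d_n}_1^2=-2\ip{s_n}{d_n}\le\norm{s_n}_{-1}^2+\norm{d_n}_1^2 .
\end{equation*}
Because $\tau_n/\tau_{n-1}=(1+\delta)^{\pm1}$, we have $\lvert x_{n-1}\rvert_n^2\le(1+\delta)\rho_{n-1}^2$.
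This proves~\eqref{eq:residual}.

Next, we apply $Q$ to~\eqref{eq:difference} and obtain
\begin{equation*}
G_nx_n=-\tau_na_n+\tau_n^{-1}A^{-1}Qw_n=-Pd_n-A^{-1}Q(Ad_n+s_n).
\end{equation*}
Here, $d_n=\hat d-RA^{-1}s_n$ and $Ad_n+s_n=A\hat d+AZA^{-1}s_n$, where $AZA^{-1}s_n\in W$.
Hence, \eqref{eq:diagonal} holds with the commutator term $f_n:=A^{-1}(AQ-QA)\hat d$.
For $y\in X$, we have $\ip{AZy}{Q\hat d}=\ip{Zy}{Z\hat d}_1=\ip{AZ\hat d}{Qy}$.
Therefore,
\begin{equation*}
\ip{f_n}{y}_1=\ip{Ay}{Q\hat d}-\ip{A\hat d}{Qy}=\ip{ARy}{Q\hat d}-\ip{AR\hat d}{Qy}.
\end{equation*}
We apply~\eqref{eq:pressure} to both terms.
The products $\norm{PAy}\norm{Q\hat d}$ and $\norm{PA\hat d}\norm{Qy}$ are at most $\lvert y\rvert_n\lvert\hat d\rvert_n$.
Since $\lvert\hat d\rvert_n+\norm{\hat d}_1\lesssim\eta_n$, the bound on $f_n$ follows.
\end{proof}

\subsection{Contraction over one cycle}
We first collect what we need from the stability assumption.
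On $V$, define $\norm{v}_*:=\sup_{t\ge0}\exp(t/K)\norm{\exp(-t\LL)v}$.
By (N2), we have $\norm{v}\le\norm{v}_*\le K\norm{v}$ and $\norm{\LL^{-1}}\le K^2$.

\begin{lemma}\label{lem:L}
For all $v\in V$, $y\in X$, and $\tau>0$, it holds that
\begin{gather}
\norm{(1+\tau\LL)^{-1}v}_*\le(1+\tau/K)^{-1}\norm{v}_*,\qquad\norm{\LL^{-1}v}^2\lesssim\norm{v}\norm{\LL^{-2}v},\label{eq:L1}\\
\norm{\LL^{-1}Py}\lesssim\norm{y}_{-1},\qquad\norm{v}\lesssim\norm{\LL^{-1}PAv}.\label{eq:L2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from $(1+\tau\LL)^{-1}=\int_0^\infty\exp(-t)\exp(-t\tau\LL)\,\mathrm dt$.
The second is the Kallman--Rota inequality.
Indeed, Taylor's formula for $\exp(-t\LL)\LL^{-2}v$ gives $\norm{\LL^{-1}v}\le2Kt^{-1}\norm{\LL^{-2}v}+Kt\norm{v}/2$, and we minimize over $t$.
For the third, let $k:=RA^{-1}y$.
Then $\LL^{-1}Py=k-\LL^{-1}P\KK k$ and $\norm{k}+\norm{\KK k}\lesssim\norm{k}_1\le\norm{y}_{-1}$.
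For the fourth, let $k:=\LL^{-1}PAv$.
Then $PA(v-k)=P\KK k$, so $\norm{v-k}_1\le\norm{\KK k}_{-1}\lesssim\norm{k}$.
\end{proof}

We set
\begin{equation*}
\kappa_0:=\Big(1+\frac1{6K}\Big)^{-1},\qquad\kappa_1:=\frac{1+\kappa_0}2,\qquad\kappa:=\kappa_1^{1/(4N)}.
\end{equation*}

\begin{proposition}\label{prop:linear}
There is $\delta_0\in(0,1/2]$, and for each $\delta\le\delta_0$ there is $C_\delta\ge1$, both independent of $h$, with the following property.
If $\norm{b_n}_{-1}\le\bar b\,\kappa^n$ for all $n\ge1$, then
\begin{equation*}
\norm{w_n}_1\le C_\delta\big(\norm{w_0}_1+\norm{\lambda_0}_{-1}+N\bar b\big)\kappa^n\qquad\text{for all }n\ge0 .
\end{equation*}
The same bound holds for $\norm{\lambda_n}_{-1}$ if $n\equiv1\pmod{2N}$.
\end{proposition}

\begin{proof}
We consider the $j$-th cycle, with indices $m<m_*<m'$, and define
\begin{gather*}
\EE_j:=\norm{x_m}_1+\delta^{(\theta-1)/2}\rho_m,\qquad\WW_j:=\norm{\LL^{-1}e_m}_*,\\
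\beta_j:=\sum_{n=m}^{m'}\norm{b_n}_{-1},\qquad E:=\EE_j+\delta^{-1/2}\beta_j .
\end{gather*}
We show that the strong quantity $\EE_j$ contracts up to a multiple of the weak quantity $\WW_j$, and that $\WW_j$ contracts up to a small multiple of $E$.
Summing~\eqref{eq:residual} and using~\eqref{eq:s} with $\tau_n\le\delta$, we get
\begin{equation}\label{eq:summed}
\rho_l^2+\sum_{n=k+1}^l\eta_n^2\le\rho_k^2+C\delta\sum_{n=k}^l\rho_n^2+C\beta_j^2\qquad\text{for }m\le k\le l\le m' .
\end{equation}

\step{1}{The error stays bounded during the cycle.}
Let $S_l:=\max_{m\le n\le l}\norm{x_n}_1^2+\sum_{n=m}^l\rho_n^2$.
We apply Lemma~\ref{lem:model} to~\eqref{eq:diagonal}.
With~\eqref{eq:summed} and~\eqref{eq:s}, this gives
\begin{equation*}
S_l\lesssim\norm{x_m}_1^2+\delta^{\theta-1}\big(\rho_m^2+\delta S_l+\beta_j^2\big)+S_l^{1/2}\Big(\sum_{n=m+1}^l\tau_nS_n\Big)^{1/2}+\beta_jS_l^{1/2}.
\end{equation*}
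The commutator contributes the term $\delta^\theta S_l$, which is absorbed if $\delta_0$ is small.
Young's inequality then yields $S_l\lesssim E^2+\sum_{n=m+1}^l\tau_nS_n$.
For small $\delta_0$, the discrete Gronwall lemma and~\eqref{eq:schedule} give
\begin{equation}\label{eq:bounded}
\max_{m\le n\le m'}\norm{x_n}_1^2+\sum_{n=m}^{m'}\rho_n^2\lesssim E^2 .
\end{equation}

\step{2}{Residuals and increments are small in the second half of the cycle.}
By~\eqref{eq:bounded} and $N\ge1/\delta$, there is $k\in\{m,\dots,m_*-1\}$ with $\rho_k^2\lesssim\delta E^2$.
We use this $k$ in~\eqref{eq:summed} and obtain
\begin{equation}\label{eq:small}
\max_{m_*\le n\le m'}\rho_n^2+\sum_{n=m_*}^{m'}\eta_n^2\lesssim\delta E^2 .
\end{equation}

\step{3}{The component $z_n$ becomes small and stays small.}
Since $Z=ZQ$ and $\tau_{m_*}=h^2$, the inverse estimate in (D1) gives
\begin{equation*}
\norm{z_{m_*}}_1\le\norm{Qx_{m_*}}_1\lesssim h^{-1}\norm{Qx_{m_*}}\le\rho_{m_*}\lesssim\delta^{1/2}E .
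\end{equation*}
For $m_*<n\le m'$, we use $e_{n-1}-e_{n-2}=d_{n-1}-Qd_{n-1}$ to write $s_n=s_n'+s_n''$ with
\begin{equation*}
s_n':=\KK_1d_n+\KK_2d_{n-1},\qquad s_n'':=-\KK_2Qd_{n-1}+b_n-b_{n-1}.
\end{equation*}
Applying $Z$ to~\eqref{eq:diagonal} yields
\begin{equation*}
z_n-z_{n-1}+G_nz_n=Z(f_n-A^{-1}s_n')-ZA^{-1}s_n'' .
\end{equation*}
By (N1), \eqref{eq:Z}, and $\norm{Qy}\le\lvert y\rvert_n$, we have
\begin{equation*}
\lvert\ip{ZA^{-1}s_n'}{y}_1\rvert=\lvert\ip{s_n'}{Zy}\rvert\lesssim(\eta_n+\eta_{n-1})\lvert y\rvert_n^\sigma\norm{y}_1^{1-\sigma}.
\end{equation*}
The projection $Z$ increases neither $\norm{\cdot}_1$ nor $\lvert\cdot\rvert_n$.
Hence, $Z(f_n-A^{-1}s_n')$ is $(n,C(\eta_n+\eta_{n-1}))$-bounded.
Moreover, $\norm{Qd_{n-1}}\le\tau_{n-1}^{1/2}\eta_{n-1}$.
With (N1), \eqref{eq:schedule}, and~\eqref{eq:small}, this gives $\sum_{n=m_*+1}^{m'}\norm{s_n''}_{-1}\lesssim\delta^{1/2}E$.
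Lemma~\ref{lem:model} and~\eqref{eq:small} now show that $\bar z:=\max_{m_*\le n\le m'}\norm{z_n}_1$ satisfies $\bar z^2\lesssim\delta^\theta E^2+\delta^{1/2}E\,\bar z$.
Thus,
\begin{equation}\label{eq:zsmall}
\norm{z_{m'}}_1\lesssim\delta^{\theta/2}E .
\end{equation}

\step{4}{The velocity error contracts in the weak norm.}
Let $m\le n\le m'$.
We have $w_n=(e_n-Pz_n)+z_n$ with $e_n-Pz_n\in V$ and $PAz_n=0$.
Applying $P$ to~\eqref{eq:implicit} gives $-a_n=\LL(e_n-Pz_n)+P(\KK z_n+r_n)$, that is,
\begin{equation}\label{eq:chi}
\LL^{-1}a_n+e_n=\chi_n:=Pz_n-\LL^{-1}P(\KK z_n+r_n).
\end{equation}
By~\eqref{eq:bounded}, we have $\norm{Qx_n}\le\delta^{1/2}\rho_n\lesssim\delta^{1/2}E$.
Hence, \eqref{eq:L2}, (N1), \eqref{eq:Z}, and~\eqref{eq:r} show that
\begin{equation*}
\norm{\chi_n}\lesssim\norm{z_n}+\norm{r_n}_{-1}\lesssim\delta^\theta E .
\end{equation*}
Equation~\eqref{eq:chi} can be written as $(1+\tau_n\LL)\LL^{-1}e_n=\LL^{-1}e_{n-1}+\tau_n\chi_n$.
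By~\eqref{eq:schedule}, the product of the factors $(1+\tau_n/K)^{-1}$ over $m<n\le m'$ is at most $\kappa_0$.
Thus, \eqref{eq:L1} gives a constant $C_4$ with
\begin{equation}\label{eq:weak}
\WW_{j+1}\le\kappa_0\WW_j+C_4\delta^\theta E .
\end{equation}

\step{5}{From the weak norm to the strong norm.}
Let $v:=Rx_{m'}$ and $a:=a_{m'}=-PAv$.
By~\eqref{eq:small} and $\tau_{m'}\ge\delta/2$, we have $\norm{a}\le\tau_{m'}^{-1/2}\rho_{m'}\lesssim E$.
By~\eqref{eq:chi} and~\eqref{eq:weak}, we have $\norm{\LL^{-2}a}\lesssim\WW_j+\delta^\theta E$.
Lemma~\ref{lem:L} yields
\begin{equation*}
\norm{v}_1^2\le\norm{a}\norm{v}\lesssim\norm{a}\norm{\LL^{-1}a}\lesssim\norm{a}^{3/2}\norm{\LL^{-2}a}^{1/2}\lesssim E^{3/2}(\WW_j+\delta^\theta E)^{1/2}.
\end{equation*}
By Young's inequality, $\norm{v}_1\le E/8+C(\WW_j+\delta^\theta E)$.
By~\eqref{eq:zsmall} and~\eqref{eq:small}, we also have $\norm{z_{m'}}_1+\delta^{(\theta-1)/2}\rho_{m'}\lesssim\delta^{\theta/2}E$.
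For small $\delta_0$, there is thus a constant $C_5$ with
\begin{equation}\label{eq:strong}
\EE_{j+1}\le E/4+C_5\WW_j .
\end{equation}
Neither $C_4$ nor $C_5$ depends on $\delta$.
Let $\Gamma:=2C_5/(1-\kappa_0)$, and require that $\Gamma C_4\delta_0^\theta\le1/4$.
For $\Phi_j:=\EE_j+\Gamma\WW_j$, the estimates~\eqref{eq:weak} and~\eqref{eq:strong} give
\begin{equation}\label{eq:contraction}
\Phi_{j+1}\le E/2+\kappa_1\Gamma\WW_j\le\kappa_1\Phi_j+\delta^{-1/2}\beta_j .
\end{equation}

\step{6}{Return to the original variables.}
In this step only, hidden constants may depend on $\delta$.
Let $\Upsilon:=\norm{w_0}_1+\norm{\lambda_0}_{-1}+N\bar b$.
We test~\eqref{eq:rec:a} for $n=1$ with $w_1$.
Since $\KK_1$ is skew-adjoint and $\tau_1\ge\delta/2$, we get $\norm{w_1}_1\lesssim\Upsilon$, and hence $\Phi_0\lesssim\Upsilon$.
Moreover, $\beta_j\le(2N+1)\bar b\,\kappa_1^{j/2}$.
Iterating~\eqref{eq:contraction} gives $\Phi_j\lesssim\Upsilon\kappa_1^{j/2}$.
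Therefore, $E\lesssim\Upsilon\kappa^n$ for $m\le n\le m'$.

For these $n$, \eqref{eq:chi}, \eqref{eq:x}, \eqref{eq:L2}, and~\eqref{eq:bounded} give $\norm{e_n}\le\norm{\chi_n}+\norm{\LL^{-1}PAx_n}\lesssim E$.
Hence, $\norm{w_n}\le\norm{e_n}+\norm{Qx_n}\lesssim E$.
By (N1) and~\eqref{eq:r}, it follows that $\norm{g_n}_{-1}\lesssim E$ and $\norm{w_n}_1\le\norm{x_n}_1+\norm{g_n}_{-1}\lesssim E$.
Finally, $\norm{a_m}\le\tau_m^{-1/2}\rho_m\lesssim E$, so~\eqref{eq:implicit} gives $\norm{\lambda_m}_{-1}\lesssim E$.
\end{proof}

\subsection{Convergence of Algorithm~\ref{alg:cyclic}}
We can now prove the main result.
Let
\begin{equation*}
\eps_0:=\norm{\tilde u^0-u}_1+\norm{p^0-p}_{L^2}.
\end{equation*}

\begin{theorem}\label{thm:main}
Suppose that {\rm(D1)--(D4)} and {\rm(N1)--(N2)} hold.
There is $\delta_0>0$, and for each $\delta\in(0,\delta_0]$ there are $c,C>0$, all independent of $h$, with the following property.
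If $6h^2\le\delta$ and $\Lambda\logh\,\eps_0\le c$, then the iterates of Algorithm~\ref{alg:cyclic} satisfy
\begin{equation*}
\norm{u^n-u}_{L^2}+\norm{\tilde u^n-u}_1\le C\eps_0\exp\Big(-\frac{c\,n}{\logh}\Big)\qquad\text{for all }n\ge0 .
\end{equation*}
The same bound holds for $\norm{p^n-p}_{L^2}$ at the end of each cycle.
In particular, for $\eps\in(0,1/2)$, all three errors are at most $\eps\eps_0$ after $\mathcal O(\logh\,\lvert\log\eps\rvert)$ iterations.
For the Stokes and Oseen problems, $\Lambda=0$ and the initial guess is arbitrary.
\end{theorem}

\begin{proof}
Let $\delta_0$ and $C_\delta$ be as in Proposition~\ref{prop:linear}.
By Lemma~\ref{lem:recursion}, we have $\eps_1:=\norm{w_0}_1+\norm{\lambda_0}_{-1}\simeq\eps_0$.
Since $N\le2\logh/\log(1+\delta)$, we can choose $c$ so small that $4C_\delta^2N\Lambda\eps_1\le1$ and $\kappa\le\exp(-c/\logh)$.

We show by induction that $\Theta_l:=\max_{0\le n\le l}\kappa^{-n}\norm{w_n}_1\le2C_\delta\eps_1$.
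This is clear for $l=0$.
Suppose that it holds for $l-1$.
For $1\le n\le l$, the nonlinear term $b_n=\NN(Pw_{n-1})w_n$ satisfies $\norm{b_n}_{-1}\le\Lambda\Theta_{l-1}\Theta_l\,\kappa^n$.
Replacing $b_n$ by zero for $n>l$ does not change $w_0,\dots,w_l$.
Hence, Proposition~\ref{prop:linear} gives
\begin{equation*}
\Theta_l\le C_\delta\big(\eps_1+N\Lambda\Theta_{l-1}\Theta_l\big)\le C_\delta\eps_1+\Theta_l/2,
\end{equation*}
which completes the induction.
This bounds $\norm{w_n}_1$, and also $\norm{e_n}\le\norm{w_n}\lesssim\norm{w_n}_1$.

Proposition~\ref{prop:linear} now applies to the full sequence with $\bar b=4C_\delta^2\Lambda\eps_1^2\le\eps_1/N$.
Together with Lemma~\ref{lem:recursion}, it gives the pressure estimate.
\end{proof}

\begin{remark}
{\rm(i)} The two ends of the schedule have different tasks.
Near $\alpha_u=\alpha_p=1/2$, the iteration removes the component $z_n$, which measures the violation of the continuity equation (Step~3 of the proof of Proposition~\ref{prop:linear}).
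Near $\alpha_u=1$, it advances the pseudo-time far enough to damp the smooth velocity error (Step~4).
The slow transition prevents one task from undoing the other.\\
{\rm(ii)} Theorems~\ref{thm:fixed} and~\ref{thm:main} apply to the same Stokes discretizations, and an iteration consists of the same two kinds of linear solves in both.
We count outer iterations and assume that these solves are exact.\\
{\rm(iii)} For the nonlinear problem, the result is local.
By Remark~\ref{rem:assumptions}, initial errors of order $\logh^{-3/2}$ are admissible in 2D, and of order $h^{1/2}\logh^{-1}$ in 3D.
The constants and $\delta_0$ depend on $K$, and thus on the Reynolds number.
We have not optimized them, and we do not claim that the factor $\logh$ is necessary for every schedule.
\end{remark}

\end{document}
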